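\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremn}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\At}{At}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\lto}{\longrightarrow}
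\newcommand{\lotimes}{\otimes^{\mathbf{L}}}

\begin{document}

\title{Pushing forward matrix factorisations without regular sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dyckerhoff and Murfet realise the pushforward of a matrix factorisation as the image of an explicit idempotent, given a regular sequence in a $\mathbb{Q}$-algebra which acts null-homotopically. We extend their theorem to arbitrary ideals and to non-affine schemes, in any characteristic. If an ideal sheaf $I$ acts locally null-homotopically on $X$, then $X$ is cut out of $X/I^kX$ by an explicit idempotent. On a quasi-excellent scheme of finite dimension with an ample family of line bundles, one exponent $k$ serves for all $X$ and $I$. The least such exponent is at least the dimension, with equality for regular schemes of positive dimension.
\end{abstract}

\maketitle

\section{Introduction}

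Let $W$ be a regular function on a scheme $Y$. A \emph{linear factorisation} of $W$ is a $\Z/2$-graded quasi-coherent sheaf $X$ with an odd endomorphism $d_X$ such that $d_X^2=W$. We call it a \emph{matrix factorisation} if $X$ is locally free of finite rank. When $W$ is pulled back along a morphism $f:Y\to B$ there is a pushforward $\R f_*X$, which is a linear factorisation on $B$ and is usually of infinite rank. One would like to cut it out of a finite object by an idempotent that can be written down.

Dyckerhoff and Murfet \cite{DM} do this for a morphism of $\mathbb{Q}$-algebras $S\to R$. They assume given a quasi-regular sequence $t_1,\ldots,t_n$ with $R/\bt R$ finite projective over $S$, null-homotopies $\lambda_i$ for the action of the $t_i$ on $X$, and a suitable connection on $R$. They prove that $X[n]$ is a summand of $X/\bt X$ over $S$, with idempotent
\begin{equation}\label{eq:DM}
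\frac{1}{n!}(-1)^{\binom{n+1}{2}}\lambda_1\cdots\lambda_n\At_{S[\bt]/S}(X)^n,
\end{equation}
and they expect their techniques to apply beyond the affine case. Here are two situations in which their hypotheses fail.

\medskip
\textbf{Annihilators.} The ideal naturally attached to $X$ consists of all the functions which act null-homotopically. It is seldom generated by a regular sequence. If $R$ is not Cohen--Macaulay, it may contain no regular sequence with finite quotient.

\medskip
\textbf{Convolution.} To compose two kernels one pushes forward along a smooth variety $M$ carrying a potential $V$. The natural finiteness condition is that the critical locus of $V$ be proper. For example, a smooth projective hypersurface is the critical locus of a function on the total space of a line bundle. In general the Jacobian ideal is not a complete intersection, and the null-homotopies obtained by differentiating a kernel exist only locally.

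\medskip
\textbf{Results.} Let $f:Y\to B$ be a morphism of quasi-compact separated schemes and let $W$ be a function on $B$. Assume that $Y$ has an ample family of line bundles; this holds if $Y$ is quasi-projective over a ring, or noetherian and regular. Let $X$ be a matrix factorisation of $W$ on $Y$, and let $I$ be any ideal sheaf of finite type which acts locally null-homotopically on $X$. Write $Z$ for its zero scheme and $\cd(Z)$ for the cohomological dimension of $Z$.

We can generate $I$ by maps $t_i:L_i\to\cO_Y$ from line bundles which have global null-homotopies $\lambda_i$ (Lemma \ref{lem:generators}). For $A=\{i_1<\cdots<i_p\}$ put $\lambda_A=\lambda_{i_1}\cdots\lambda_{i_p}$. The other ingredient of the idempotent is a morphism
\[
\alpha:\cO_Y/I^k\lto K(\bt)
\]
to the Koszul complex, in the derived category of $Y$, which is compatible with the canonical maps from $\cO_Y$. It does not involve $X$ or $W$. We write $\alpha_A$ for its components on a resolution of $\cO_Y/I^k$.

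\begin{theoremn}
Suppose that $k\ge1$ and that one of the following holds:
\begin{itemize}
\item[(a)] $Z$ is regularly embedded and $k\ge\cd(Z)+1$;
\item[(b)] $Y$ is noetherian and regular, $I$ is locally generated by $\ell$ elements, and $k\ge\min(\dim Y,\ \cd(Z)+\ell)$;
\item[(c)] $Y$ is noetherian, quasi-excellent and of finite dimension, and $k$ is at least a constant depending only on $Y$.
\end{itemize}
Then $\alpha$ exists, and $\R f_*X$ is a direct summand of $\R f_*(X/I^kX)$ in the derived category of factorisations on $B$. The idempotent is induced by
\[
e=\sum_A\lambda_A\circ\alpha_A .
\]
The bounds in \textup{(a)} and \textup{(b)} are optimal, and the constant in \textup{(c)} cannot be less than $\dim Y$.
\end{theoremn}

When $Z$ is proper over a noetherian base, $\R f_*(X/I^kX)$ is isomorphic to a coherent factorisation (Lemma \ref{lem:finite}). For a morphism of rings $S\to R$ with $R$ and $R/I^k$ projective over $S$, and $X$ free, the splitting holds in the homotopy category. The idempotent then has the closed form
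\[
e=\sum_A(-1)^{\binom{|A|}{2}}\lambda_A\circ\alpha_A\circ\At^{|A|}\circ\,\sigma,
\]
where $\At$ is an Atiyah class and $\sigma$ is an $S$-linear section (Theorem \ref{thm:formula}). The setting of \cite{DM} is case (a) with $Z$ affine and $k=1$, and the dual form of this formula specialises there to \eqref{eq:DM}.

Thickening $Z$ cannot be avoided. On a noetherian affine scheme, $k=1$ works for every $X$ exactly when $Z$ is regularly embedded. On other schemes it can fail even for a Cartier divisor. The best uniform exponent on a regular scheme of positive dimension is its dimension. For a general singular scheme we do not determine its exact value.

\medskip
\textbf{Earlier work.} Murfet refined \eqref{eq:DM} to a Clifford action \cite{Mu1} and to an $A_\infty$-idempotent \cite{Mu2}, in both cases for regular sequences in $\mathbb{Q}$-algebras. Polishchuk--Vaintrob \cite{PV} and Efimov--Positselski \cite{EP} show that pushforwards with proper support are summands of finite objects, without giving an idempotent or bounding a thickening. For a fixed complex or sequence it is known that a sufficiently large thickening will do; see \cite[Lemma 7.40]{Ro} and \cite{GS}.

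The closest quantitative result is the derived Brian\c{c}on--Skoda theorem of Ma, McDonald, R.G.\ and Schwede \cite{MMRS}. It yields $\alpha$ when $Y$ is affine and regular and $k$ is at least the length of the sequence $\bt$. We take from that paper the idea of passing to the blowup, and its use of Gabber's uniformisation. Our bounds do not involve the length of $\bt$, which on a non-affine scheme may depend on $X$.

\section{Fundamentals}

Rings are commutative, and schemes are quasi-compact and separated. For a complex $P$ we write $P_p=P^{-p}$. The derived category $\D(Y)$ of complexes with quasi-coherent cohomology contains the bounded derived category of quasi-coherent sheaves as a full subcategory \cite[Corollary 5.5]{BN}.

The \emph{cohomological dimension} $\cd(Z)$ is the least $c\ge0$ such that quasi-coherent sheaves on $Z$ have no cohomology above degree $c$. A closed subscheme is \emph{regularly embedded} if its ideal is locally generated by a sequence whose Koszul complex is exact in negative degrees.

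\begin{definition}
The \emph{derived category} $\D(Y,W)$ is the Verdier quotient of the homotopy category of linear factorisations of $W$ by the totalisations of short exact sequences; see \cite{EP}.
\end{definition}

A quasi-isomorphism of bounded complexes of linear factorisations induces an isomorphism of totalisations in $\D(Y,W)$. We use three functors.
\begin{itemize}
\item For a matrix factorisation $X$, the functor $P\mapsto P\otimes X$ from the bounded derived category of quasi-coherent sheaves to $\D(Y,W)$. Here $P$ is folded to a $\Z/2$-graded complex and Koszul signs apply.
\item The pushforward $\R f_*:\D(Y,W)\to\D(B,W)$, which totalises the direct image of the \v{C}ech complex of a finite affine cover.
\item The functor $\D(Y,0)\to\D(Y)$, which unfolds a factorisation of zero to a $2$-periodic complex.
\end{itemize}

\begin{definition}
A \emph{sequence} $\bt$ on $Y$ is a list of maps $t_i:L_i\to\cO_Y$, $1\le i\le n$, from line bundles. It \emph{acts null-homotopically} on $X$ if there are odd maps $\lambda_i:L_i\otimes X\to X$ with $d_X\lambda_i+\lambda_id_X=t_i$. An ideal sheaf \emph{acts locally null-homotopically} if multiplication by each of its local sections is locally null-homotopic.
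\end{definition}

\begin{lemma}\label{lem:generators}
Suppose that $Y$ has an ample family of line bundles. An ideal $I$ of finite type which acts locally null-homotopically on a matrix factorisation $X$ is generated by a sequence which acts null-homotopically.
\end{lemma}

\begin{proof}
The pairs $(t,\lambda)$ with $t\in I$, $\lambda$ odd and $d_X\lambda+\lambda d_X=t$ form a quasi-coherent sheaf, which surjects onto $I$ by hypothesis. This sheaf is a quotient of a direct sum of line bundles, and finitely many of these already surject onto $I$.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $X$ be a matrix factorisation and $I$ an ideal of finite type. Suppose that $B$ is noetherian and that $Z=V(I)$ is proper over $B$. Then $\R f_*(X/I^kX)$ is isomorphic to a coherent linear factorisation. It is isomorphic to a matrix factorisation if $B$ has an ample family and either $B$ is regular, or $Z$ is regularly embedded and flat over $B$.
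\end{lemma}

\begin{proof}
Linear factorisations on $B$ are graded modules over the coherent algebra $\mathcal{C}=\cO_B[d]/(d^2-W)$. The \v{C}ech complex is a bounded complex of such modules. Its cohomology is coherent, since each $I^jX/I^{j+1}X$ is coherent on $Z$. Every module is the union of its coherent submodules, so the complex has a quasi-isomorphic coherent subcomplex.

Under the further hypotheses this subcomplex is perfect over $\cO_B$; in the last case this is because $\cO_Y/I^k$ is flat over $B$. Resolve it by graded $\mathcal{C}$-modules induced from vector bundles. A sufficiently low truncation of the resolution is bounded and has terms locally free over $\cO_B$.
\end{proof}

\section{Outline}

The null-homotopies define a retraction $K(\bt)\otimes X\to X$ for any sequence $\bt$. When $\bt$ is regular, $K(\bt)\otimes X$ is equivalent to $X/\bt X$, and this is the starting point of \cite{DM}. In general it is enough that $\cO_Y\to K(\bt)$ should factor through $\cO_Y/I^k$. Section \ref{sec:koszul} shows that this condition is also necessary.

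In Section \ref{sec:local} we show that obstructions to the factorisation which vanish locally are killed by $\cd(Z)+1$ iterations. This gives (a). Applying (a) to the exceptional divisor of the blowup gives (b), in Section \ref{sec:regular}. Case (c) is treated in Section \ref{sec:singular}, using a uniform bound on Koszul homology from the appendix. The idempotent is computed in Section \ref{sec:idempotent}, the lower bounds are in Section \ref{sec:optimal}, and Section \ref{sec:convolution} returns to convolution.

\section{Koszul complexes and splitting ideals}\label{sec:koszul}

Fix a sequence $\bt$ on $Y$, generating an ideal $I$ with zero scheme $Z$. The Koszul complex $K=K(\bt)$ is the tensor product of the complexes $L_i\to\cO_Y$ in degrees $-1,0$. Thus $K_p$ is the sum of the line bundles $L_A=\bigotimes_{i\in A}L_i$ with $|A|=p$. We write $\delta$ for the differential, $\theta_A$ for a local generator of $L_A$, and $u:\cO_Y\to K$ for the inclusion of $K_0$. Exterior multiplication shows that $\bt$ acts null-homotopically on $K$.

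\begin{lemma}\label{lem:rho}
If $\bt$ acts null-homotopically on $X$, the maps $\lambda_A:L_A\otimes X\to X$ define a morphism $\rho:K\otimes X\to X$ with $\rho\circ(u\otimes1)=1$.
\end{lemma}

\begin{proof}
For $A=\{i_1<\cdots<i_p\}$ the Leibniz rule gives
\[
d_X\lambda_A-(-1)^p\lambda_Ad_X=\sum_j(-1)^{j-1}t_{i_j}\lambda_{A\setminus\{i_j\}}.
\]
This says that $d_X\rho(\theta_A\otimes x)=\rho(\delta\theta_A\otimes x)+(-1)^p\rho(\theta_A\otimes d_Xx)$. The last assertion holds because $\lambda_\emptyset=1$.
\end{proof}

\begin{definition}
A quasi-coherent ideal $J$ is a \emph{splitting ideal} for $\bt$ if the composite $J\to\cO_Y\to K$ is zero in $\D(Y)$. Equivalently, $u$ factors through a morphism $\alpha:\cO_Y/J\to K$.
\end{definition}

A quasi-coherent ideal contained in a splitting ideal is again one.

\begin{proposition}\label{prop:criterion}
The following are equivalent:
\begin{itemize}
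\item[(i)] $J$ is a splitting ideal for $\bt$;
\item[(ii)] for every $W$, every matrix factorisation $X$ of $W$ on which $\bt$ acts null-homotopically is a direct summand of $X/JX$ in $\D(Y,W)$;
\item[(iii)] the folding of $K$ is a direct summand of the folding of $K/JK$ in $\D(Y,0)$.
\end{itemize}
When they hold, $\rho\circ(\alpha\otimes1)$ is a left inverse to the quotient map $X\to X/JX$.
\end{proposition}

\begin{proof}
Assume (i). The composite of $X\to X/JX$ with $\alpha\otimes1$ is $u\otimes1$, so Lemma \ref{lem:rho} gives the last assertion and (ii). Clearly (ii) implies (iii).

Assume (iii), and let $i:V(J)\to Y$ be the inclusion. After unfolding, $K$ is a summand in $\D(Y)$ of an object $i_*N$. By adjunction the split monomorphism $K\to i_*N$ factors through $K\to i_*\mathbf{L}i^*K=K/JK$, which is therefore a split monomorphism as well. So $J\otimes K\to K$ is zero. Composing with $1\otimes u:J\to J\otimes K$ gives (i).
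\end{proof}

\section{From local to global}\label{sec:local}

We keep the above notation. The first lemma is a form of the familiar argument with maps that vanish on cohomology sheaves; compare \cite[Lemma 3.2]{Bh} and \cite{Ol}.

\begin{lemma}\label{lem:global}
Let $c\ge\cd(Z)$ and let $\cO_Y=G_0\supseteq G_1\supseteq\cdots\supseteq G_{c+1}$ be quasi-coherent ideals, with $G_{c+1}$ pseudo-coherent. Suppose that each map $G_{j+1}\otimes K\to G_j\otimes K$ becomes zero in the derived category of every local ring of $Y$. Then $G_{c+1}$ is a splitting ideal.
\end{lemma}

\begin{proof}
Put $M_j=\R\mathcal{H}om(G_{c+1},G_j\otimes K)$. By pseudo-coherence, $M_j$ is bounded below with quasi-coherent cohomology, and its formation commutes with taking stalks. Hence the maps $M_{j+1}\to M_j$ vanish on cohomology sheaves.

These sheaves are killed by $I$, because $\bt$ acts null-homotopically on $K$. They therefore have no cohomology above degree $c$. The hypercohomology spectral sequence gives a filtration
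\[
H^0(Y,M_j)=F^0\supseteq F^1\supseteq\cdots\supseteq F^{c+1}=0
\]
in which $F^p/F^{p+1}$ is a subquotient of $H^p(Y,\mathcal{H}^{-p}M_j)$. Each map $M_{j+1}\to M_j$ sends $F^p$ into $F^{p+1}$. So $H^0(Y,M_{c+1})\to H^0(Y,M_0)$ is zero. This map sends $1\otimes u:G_{c+1}\to G_{c+1}\otimes K$ to the morphism $G_{c+1}\to K$ in question.
\end{proof}

The local input comes from the generic case. Let $\fa=(T_1,\ldots,T_r)$ in $\Z[\bT]=\Z[T_1,\ldots,T_r]$. By \cite{BE}, for $N\ge1$ the module $\Z[\bT]/\fa^N$ has a graded free resolution of length $r$. Its first differential lists the monomials of degree $N$, and its other differentials are linear. A list $\bs=s_1,\ldots,s_r$ of elements of a ring $R$ makes $R$ a $\Z[\bT]$-algebra, and we put $\fa^j_R=\fa^j\lotimes_{\Z[\bT]}R$.

\begin{lemma}\label{lem:linear}
Suppose that $Y=\Spec R$ and $s_1,\ldots,s_r\in I$. For $j\ge0$ the map $\fa^{j+1}_R\otimes K\to\fa^j_R\otimes K$ is zero in $\D(R)$.
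\end{lemma}

\begin{proof}
The $p$-th term of the resolution of $\fa^j$ is generated in degree $j+p$. A graded lift of $\fa^{j+1}\to\fa^j$ to the resolutions therefore has linear entries, and it vanishes on tensoring with $\Z[\bT]/\fa\simeq K(\bT)$. By base change, $\fa_R^{j+1}\to\fa_R^j$ becomes zero on tensoring with $K(\bs)$. Finally $\bs$ acts null-homotopically on $K$, so $K$ is a summand of $K(\bs)\otimes K$, as in Lemma \ref{lem:rho}.
\end{proof}

\begin{proposition}\label{prop:lci}
If $Z$ is regularly embedded, then $I^{\cd(Z)+1}$ is a splitting ideal.
\end{proposition}

\begin{proof}
Locally choose generators $\bs$ of $I$ with Koszul complex exact in negative degrees. Then $\Z[\bT]/\fa\lotimes R$ has cohomology only in degree zero. The same holds for $\Z[\bT]/\fa^j\lotimes R$, since $\Z[\bT]/\fa^j$ is an iterated extension of copies of $\Z[\bT]/\fa$. Hence $I^j\cong\fa^j_R$, and in particular $I^j$ is perfect. By Lemma \ref{lem:linear} we may apply Lemma \ref{lem:global} with $G_j=I^j$.
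\end{proof}

\section{Regular schemes}\label{sec:regular}

The next lemma is known \cite[Lemma 3.16]{LV}; we recall the argument.

\begin{lemma}\label{lem:trace}
Let $q:\widetilde Y\to Y$ be a proper birational morphism of integral noetherian schemes, with $Y$ regular. Then $\cO_Y\to\R q_*\cO_{\widetilde Y}$ has a left inverse.
\end{lemma}

\begin{proof}
The complex $C=\R q_*\cO_{\widetilde Y}$ is perfect. Its multiplication and the trace give a map $C\to\R\mathcal{H}om(C,C)\to\cO_Y$. This sends the unit to the trace of $1_C$, a function which equals $1$ on a dense open set and hence everywhere.
\end{proof}

\begin{proposition}\label{prop:regular}
Let $Y$ be noetherian and regular, and let $D$ be the exceptional divisor of the blowup of $I$. Then $I^k$ is a splitting ideal for $k>\cd(D)$. This applies to any $k\ge1$ with $k\ge\min(\dim Y,\cd(Z)+\ell)$, where $I$ is locally generated by $\ell$ elements.
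\end{proposition}

\begin{proof}
We may assume that $Y$ is integral and $I\ne0$. Let $q:\widetilde Y\to Y$ be the blowup. The sequence $q^*\bt$ generates $\cO(-D)$, and $D$ is regularly embedded. By Proposition \ref{prop:lci} the map $\cO(-kD)\to q^*K$ is zero. Hence so is
\[
I^k\lto\R q_*\cO(-kD)\lto\R q_*q^*K\cong K\otimes\R q_*\cO_{\widetilde Y}.
\]
This is also the composite of $I^k\to K$ with $K\to K\otimes\R q_*\cO_{\widetilde Y}$. The latter has a left inverse by Lemma \ref{lem:trace}, so $I^k\to K$ is zero.

For the last assertion we may assume $D\neq\emptyset$. Then $\cd(D)\le\dim D\le\dim Y-1$. Locally on $Z$, the scheme $D$ is closed in $\mathbb{P}^{\ell-1}_Z$. So the Leray spectral sequence gives $\cd(D)\le\cd(Z)+\ell-1$.
\end{proof}

\section{Singular schemes}\label{sec:singular}

Let $R$ be a noetherian quasi-excellent ring of finite dimension, and fix $d\ge1$. There is an integer $m\geq1$ such that, for every list $\bs=s_1,\ldots,s_d$ in $R$:
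\begin{itemize}
\item[(U1)] the $m$-th power of the integral closure of $(\bs)$ is contained in $(\bs)$;
\item[(U2)] the transition map $K(\bs^m)\to K(\bs)$ is zero on cohomology in negative degrees.
\end{itemize}
Here $\bs^m=s_1^m,\ldots,s_d^m$, and the transition map multiplies $\theta_A$ by $\prod_{i\in A}s_i^{m-1}$.

Property (U2) is Proposition \ref{prop:uniform}. For (U1) we use the uniform Brian\c{c}on--Skoda theorem of \cite{MMRS}: if $R$ is also reduced, there is an $m$ with $\overline{J^m}\subseteq J$ for all ideals $J$. In general, let $\mathfrak{n}$ be the nilradical, with $\mathfrak{n}^r=0$. The theorem for $R/\mathfrak{n}$ gives $\overline{J}^{\,mr}\subseteq(J+\mathfrak{n})^r\subseteq J$.

Both properties persist when $m$ is increased. They also pass to localisations of $R$, since a list in a localisation comes from $R$ after multiplication by units.

\begin{proposition}\label{prop:singular}
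Let $Y$ be noetherian, quasi-excellent and of finite dimension. There is a $k$ such that, for every sequence $\bt$ on $Y$ generating an ideal $I$, the power $I^k$ is a splitting ideal.
\end{proposition}

\begin{proof}
Let $d=\max(1,\dim Y)$ and cover $Y$ by finitely many open sets $\Spec R_i$. Choose $m$ so that (U1) and (U2) hold in each polynomial ring $R_i[v]$, and put $C=dm^{d+1}$. We claim that for $j\ge0$ the map
\begin{equation}\label{eq:step}
I^{C(j+1)}\otimes K\lto I^j\otimes K
\end{equation}
is zero in the derived category of each local ring of $Y$. Granting this, set $k_0=0$ and $k_{j+1}=C(k_j+1)$. Lemma \ref{lem:global}, with $c=d$ and $G_j=I^{k_j}$, shows that $k=k_{d+1}$ works.

Outside $Z$ the complex $K$ is locally contractible, so let $y\in Z$. Let $R$ be the localisation of $\cO_{Y,y}[v]$ at the prime generated by the maximal ideal of $\cO_{Y,y}$. It is faithfully flat over $\cO_{Y,y}$, and morphisms of bounded coherent complexes commute with flat base change. So it suffices to prove the claim over $R$.

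The ring $R$ satisfies (U1) and (U2), has dimension at most $d$, and has infinite residue field. Thus $I$ is integral over an ideal generated by $d$ of its elements $\bs$ \cite[\S8.3]{HS}. Put $N=j+1$. By (U1),
\begin{equation}\label{eq:contain}
I^{CN}\subseteq(\bs)^{dNm^d}\subseteq(\bs^{Nm^d}).
\end{equation}

By (U2), the map $K(\bs^{Nm^d})\to K(\bs^N)$ is a composite of $d$ maps which vanish on cohomology in negative degrees. For $p\ge1$, each of them lifts to a map from $\tau^{\le-p}$ of its source to $\tau^{\le-p-1}$ of its target. Since $\tau^{\le-d-1}K(\bs^N)=0$, the composite vanishes on $\tau^{\le-1}K(\bs^{Nm^d})$. It therefore factors through $H^0=R/(\bs^{Nm^d})$. By \eqref{eq:contain}, the map $I^{CN}\to K(\bs^N)$ is zero.

The map $R\to\Z[\bT]/\fa^N\lotimes R$ factors through $K(\bs^N)=\Z[\bT]/(\bT^N)\lotimes R$. So the inclusion $I^{CN}\to R$ lifts to $\fa^N_R$. Also $\fa^j_R\to R$ factors through $(\bs)^j\subseteq I^j$. We obtain maps
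\[
I^{CN}\lto\fa_R^{j+1}\lto\fa_R^j\lto I^j.
\]
Their composite is a map of modules compatible with the inclusions into $R$, so it is the inclusion. By Lemma \ref{lem:linear} the middle map vanishes on tensoring with $K$. Hence \eqref{eq:step} is zero.
\end{proof}

\section{The idempotent}\label{sec:idempotent}

Let $f,W,X,I$ be as in the introduction, and choose $\bt$ and $\lambda_i$ by Lemma \ref{lem:generators}. If $I^k$ is a splitting ideal, represent $\alpha$ by a quasi-isomorphism $P\to\cO_Y/I^k$ from a bounded complex together with a chain map $P\to K$. Denote the components of this chain map by $\alpha_A:P_{|A|}\to L_A$.

\begin{theorem}\label{thm:main}
In each of the cases \textup{(a), (b), (c)} of the introduction, $I^k$ is a splitting ideal. The quotient map $\vartheta:\R f_*X\to\R f_*(X/I^kX)$ has a left inverse $\psi$ in $\D(B,W)$. The idempotent $e=\vartheta\circ\psi$ is the pushforward of
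\[
X/I^kX\;\cong\;P\otimes X\xrightarrow{\ \sum_A\lambda_A\circ(\alpha_A\otimes1)\ }X\lto X/I^kX .
\]
\end{theorem}

\begin{proof}
The first assertion follows from Propositions \ref{prop:lci}, \ref{prop:regular} and \ref{prop:singular}. By Proposition \ref{prop:criterion} we may take $\psi=\R f_*(\rho\circ(\alpha\otimes1))$.
\end{proof}

\subsection{A formula in terms of Atiyah classes}

Let $S\to R$ be a ring morphism and let $W\in S$. Let $X$ be a matrix factorisation over $R$ which is free on a fixed homogeneous basis, and let $t_1,\ldots,t_n\in R$ act null-homotopically on $X$.

Let $(P,\partial)$ be a complex of $R$-modules in degrees $\le0$, with augmentation $\pi:P\to H^0(P)$. A \emph{contraction} of $P$ consists of $S$-linear maps $\sigma:H^0(P)\to P_0$ and $\nabla:P_p\to P_{p+1}$ with
\[
\pi\sigma=1,\qquad\partial\nabla+\nabla\partial=1-\sigma\pi,\qquad\nabla\sigma=0.
\]
One exists whenever $\pi$ is a homotopy equivalence over $S$: the last condition is achieved by replacing $\nabla$ with $\nabla(1-\sigma\pi)$. This is the case if $P$ is a projective resolution and both $R$ and $H^0(P)$ are projective over $S$.

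Extend $\sigma$ and $\nabla$ to $P\otimes_RX$ using the basis of $X$. The \emph{Atiyah class} of the contraction is the matrix of commutators
\[
\At=d_X\nabla-\nabla d_X:P_p\otimes X\lto P_{p+1}\otimes X,
\]
in which $d_X$ acts without Koszul signs. The following is the perturbation argument of \cite[\S6]{DM}, in the form we need.

\begin{lemma}\label{lem:perturb}
The map $\pi:\prod_pP_p\otimes X\to H^0(P)\otimes X$ is a homotopy equivalence of linear factorisations over $S$, with inverse
\[
\sigma_\infty=\sum_{p\ge0}(-1)^{\binom p2}\At^p\sigma.
\]
\end{lemma}

\begin{proof}
The differential on the product is $\Delta=\partial+\mu$, where $\mu=(-1)^pd_X$ on $P_p\otimes X$. Put $\Theta=\mu\nabla+\nabla\mu$, which equals $(-1)^{p+1}\At$ on $P_p\otimes X$. As $\Theta$ raises $p$, the operator $1+\Theta$ is invertible.

On $\ker\pi$ we have $\Delta\nabla+\nabla\Delta=1+\Theta$. This commutes with $\Delta$, because $\Delta^2=W$ commutes with $\nabla$. Hence $h=(1+\Theta)^{-1}\nabla$ is a contracting homotopy of $\ker\pi$.

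The map $w=\Delta\sigma-\sigma d_X$ has values in $\ker\pi$ and satisfies $\Delta w+wd_X=0$. Therefore $\Delta hw-hwd_X=w$, and $\sigma-hw$ is a morphism of factorisations. It is a section of $\pi$, and $\ker\pi$ is contractible, so it is a homotopy inverse. Since $\nabla\sigma=0$ we have $\nabla w=\Theta\sigma$. Thus $\sigma-hw=(1+\Theta)^{-1}\sigma=\sigma_\infty$.
\end{proof}

\begin{theorem}\label{thm:formula}
Let $J$ be a splitting ideal for $\bt$ and $P$ a projective resolution of $R/J$. Represent $\alpha$ by a chain map with components $\alpha_A:P_{|A|}\to R$. The following hold in the homotopy category of linear factorisations over $S$.
\begin{itemize}
\item[(i)] Given a contraction of $P$, the factorisation $X$ is a direct summand of $X/JX$. The idempotent is the reduction modulo $J$ of
\[
\sum_A(-1)^{\binom{|A|}2}\lambda_A\circ\alpha_A\circ\At^{|A|}\circ\,\sigma.
\]
\item[(ii)] Suppose that $P$ is a complex of finitely generated projectives of length $g$, with $P_0=R$. Suppose given a contraction of $Q=P^\vee[g]$, and put $\omega=H^0(Q)=\Ext^g_R(R/J,R)$. Then $X[g]$ is a direct summand of $\omega\otimes X$, with idempotent
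\[
(-1)^{\binom{g+1}2}\sum_{|A|=g}([\alpha_A]\otimes\lambda_A)\circ\At^g\circ\,\sigma.
\]
Here $[\alpha_A]\in\omega$ is the class of $\alpha_A\in Q_0$, and $\At^g\sigma$ has values in $Q_g\otimes X=X$.
\end{itemize}
\end{theorem}

\begin{proof}
Choose $p_0\in P_0$ mapping to $1\in R/J$. Then $\alpha_\emptyset(p_0)\in1+I$, so multiplication by $\alpha_\emptyset(p_0)$ is homotopic to $1_X$.

(i) The morphism $\rho(\alpha\otimes1)$ vanishes on $P_p\otimes X$ for $p>n$, so it extends to the product. Put $\psi=\rho(\alpha\otimes1)\sigma_\infty$. The quotient map $\vartheta:X\to X/JX$ is $\pi\iota$, where $\iota(x)=p_0\otimes x$. By Lemma \ref{lem:perturb}, $\psi\vartheta\simeq\rho(\alpha\otimes1)\iota\simeq1$. Expanding $\vartheta\psi$ gives the formula.

(ii) Take $p_0=1$. The adjoint of $\rho(\alpha\otimes1)$ is the morphism
\[
\vartheta':X\lto P^\vee\otimes X,\qquad x\mapsto\sum_A(-1)^{|A|}\alpha_A\otimes\lambda_Ax.
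\]
The projection $\varepsilon:P^\vee\otimes X\to P_0^\vee\otimes X=X$ is a morphism, and $\varepsilon\vartheta'\simeq1$. Suspend $g$ times and apply Lemma \ref{lem:perturb} to $Q$. The morphisms
\[
\vartheta=\pi\vartheta'=(-1)^g\sum_{|A|=g}[\alpha_A]\otimes\lambda_A,\qquad\psi=\varepsilon\sigma_\infty=(-1)^{\binom g2}\At^g\sigma
\]
satisfy $\psi\vartheta\simeq1$, and $\vartheta\psi$ is the stated map.
\end{proof}

\begin{remark}
In the setting of \cite{DM} take $J=I$, $P=K$ and $\alpha=1$. Then $Q\cong K$, $\omega\cong R/I$, and the sum in (ii) has one term. For $\nabla$ take the de Rham contraction of \cite[\S8.1]{DM}. Its normalising factors contribute $1/n!$, as in \cite[\S10]{DM}, and (ii) becomes \eqref{eq:DM}.
\end{remark}

\section{Optimality of the exponent}\label{sec:optimal}

By Proposition \ref{prop:criterion}, whenever $I^k$ is not a splitting ideal, the conclusion of Theorem \ref{thm:main} fails for $f=1_Y$, $W=0$ and $X=K$. We first decide when no thickening is needed.

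\begin{proposition}
If $Y$ is noetherian and affine, then $I$ is a splitting ideal if and only if $Z$ is regularly embedded.
\end{proposition}

\begin{proof}
One direction is Proposition \ref{prop:lci}. For the other, localise at a point of $Z$, with residue field $\kappa$. We may assume that $\bt$ generates $I$ minimally, since redundant generators only tensor $K$ with an exterior algebra. The map $\alpha$ splits $K\to R/I$, so $K\cong R/I\oplus\tau^{\le-1}K$. Tensoring with $\kappa$ and taking $H^{-1}$ gives
\[
\kappa^n\cong\Tor_1^R(R/I,\kappa)\oplus(H^{-1}(K)\otimes\kappa).
\]
The first summand has dimension $n$. Hence $H^{-1}(K)=0$, and $\bt$ is a regular sequence.
\end{proof}

The next example shows that the bound $\cd(Z)+\ell$ in (b) is attained. For $\ell=1$ the subscheme $Z$ is a Cartier divisor, so the bound in (a) is attained as well.

\begin{proposition}\label{prop:example}
Let $c\ge0$ and $\ell\ge1$. Over a field $\Bbbk$ let $Y=\mathbb{P}^c\times\mathbb{A}^\ell\times\mathbb{A}^1$, with coordinates $w_0,\ldots,w_c$, then $x_1,\ldots,x_\ell$, then $z$. Let $\bt$ consist of the maps $zw_ix_j:\cO(-1)\to\cO$. Then $I=(zx_1,\ldots,zx_\ell)$ and $\cd(Z)=c$, and $I^k$ is not a splitting ideal for $1\le k<c+\ell$.
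\end{proposition}

\begin{proof}
The first two assertions are clear. Let $K'$ be the Koszul complex of the $w_ix_j$ on $Y'=\mathbb{P}^c\times\mathbb{A}^\ell$, and let $\fm=(x_1,\ldots,x_\ell)\cO_{Y'}$. In the direct image of $K$ on $Y'$, the elements $z^{k-|A|}\theta_A$ with $|A|\le k$ span a direct summand $C$. It is isomorphic to the subcomplex $K'_k\to\cdots\to K'_0$ of $K'$.

Suppose that $I^k\to K$ is zero. Restricting to $z^k\fm^k$ and projecting to $C$, we find that $\fm^k\to C$ is zero. So $\cO_{Y'}\to C$ factors through $\cO_{Y'}/\fm^k$. This map is nonzero, because $H^0(C)=\cO_{Y'}/\fm$.

On the other hand $C_p$ is a sum of copies of $\cO(-p)$, and by the K\"unneth formula
\[
\Ext^p(\cO_{Y'}/\fm^k,\cO(-p))\cong H^{p-\ell}(\mathbb{P}^c,\cO(-p))\otimes\Ext^\ell_{\Bbbk[\mathbf{x}]}(\Bbbk[\mathbf{x}]/(\mathbf{x})^k,\Bbbk[\mathbf{x}]).
\]
This vanishes for $p<c+\ell$. Hence $\Hom(\cO_{Y'}/\fm^k,C)=0$, a contradiction.
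\end{proof}

The dimension is a lower bound on every noetherian scheme with an ample family. We use the existence of big Cohen--Macaulay algebras \cite{An}: a noetherian local ring $R$ has an algebra $R'$ in which a given system of parameters is a regular sequence generating a proper ideal. If $R$ is Cohen--Macaulay, take $R'=R$.

\begin{proposition}\label{prop:lower}
Let $Y$ be noetherian with an ample family, let $y\in Y$, and put $d=\dim\cO_{Y,y}$. There is a sequence $\bt$ such that $I^k$ is not a splitting ideal for $1\le k<d$.
\end{proposition}

\begin{proof}
We may assume $d\ge2$. Let $x_1,\ldots,x_d$ be a system of parameters of $R=\cO_{Y,y}$, generating an ideal $\fq$, and let $R'$ be as above. Choose $\bt$ generating a coherent ideal $I$ with $I_y=\fq^d$. Suppose that $I^k$ is a splitting ideal, and put $N=dk$.

Let $L$ be the resolution of $\Z[\bT]/\fa^N$ from Section \ref{sec:local}, in $d$ variables, and let $T_i$ act as $x_i$. The composite $L\otimes R\to R/\fq^N\xrightarrow{\alpha}K_y$ is represented by a chain map. Dualising it gives a chain map
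\[
\beta:(\Hom_R(K_y,R'),\delta)\lto(C,\partial)=\Hom_{\Z[\bT]}(L,R')
\]
with $\beta^0\in1+\fq R'$. The entries of $\delta$ lie in $\fq^d$.

The associated graded ring of $R'$ for the $\fq$-adic filtration is $G=(R'/\fq R')[\bT]$. Since $\bT$ is regular on $G$, the complex $\Hom(L,G)$ is exact in degrees less than $d$. We deduce that, for $1\le p<d$ and $r\geq0$,
\begin{equation}\label{eq:strict}
v\in C^p,\quad\partial v\in\fq^{r+1}C^{p+1}\quad\Longrightarrow\quad v\in\fq^rC^p+\partial C^{p-1}.
\end{equation}
Indeed, suppose that $v\in\fq^iC^p$ with $i<r$. As $\partial$ is linear on $C^p$, the degree $i$ form of $v$ is a cycle in $\Hom(L,G)$, and hence a boundary. Subtracting a boundary from $v$ therefore moves it into $\fq^{i+1}C^p$, and we repeat.

We now change $\beta$ by homotopies so that $\beta^p$ has entries in $\fq^{(d-p)(d-1)}R'$, successively for $p=d,d-1,\ldots,1$. For $p=d$ there is nothing to do. If this holds for $p+1$, then $\partial\beta^p=\beta^{p+1}\delta$ has entries in $\fq^{(d-p)(d-1)+1}R'$. Applying \eqref{eq:strict} to a basis gives a map $h$ such that $\beta^p-\partial h$ is as required. Replace $\beta^p$ by this map and $\beta^{p-1}$ by $\beta^{p-1}-h\delta$. The condition $\beta^0\in1+\fq R'$ is preserved.

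At the end, $\partial\beta^0=\beta^1\delta$ has entries in $\fq^{d(d-1)+1}R'$. One of these entries is $x_1^N\beta^0$, whose leading form is $T_1^N\ne0$. Hence $dk=N>d(d-1)$, and so $k\ge d$.
\end{proof}

Let $k(Y)$ be the least $k\geq1$, possibly infinite, such that $X$ is a summand of $X/I^kX$ for all potentials, all matrix factorisations $X$, and all $I$ acting locally null-homotopically on $X$. Theorem \ref{thm:main} and Proposition \ref{prop:lower} give the following.

\begin{corollary}
Let $Y$ be noetherian with an ample family. Then $k(Y)\ge\dim Y$. If $Y$ is regular, then $k(Y)=\max(1,\dim Y)$. If $Y$ is quasi-excellent, then $k(Y)$ is finite if and only if $\dim Y$ is finite.
\end{corollary}

\begin{remark}
On a regular variety over a field, the exponent cannot be lowered by first pushing forward to the field. Suppose that $J$ is not a splitting ideal. Let $P$ be a finite locally free resolution of $J$, and let $X$ be the folding of $K\otimes P^\vee$. The nonzero class of $J\to K$ in $H^0(Y,K\otimes P^\vee)$ comes from $H^0(Y,J\otimes K\otimes P^\vee)$. So $X\to X/JX$ is not injective on global cohomology.
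\end{remark}

\section{Convolution}\label{sec:convolution}

Let $M$ be a smooth variety of dimension $m\ge1$ over a field $\Bbbk$ of any characteristic. Let $V$ be a function on $M$ with Jacobian ideal $I$, and assume that the critical locus $C=V(I)$ is proper over $\Bbbk$. Take potentials $W\in\Bbbk[\mathbf{x}]$ and $U\in\Bbbk[\mathbf{z}]$. Let $E$ be a matrix factorisation of $V-W$ on $M\times\Spec\Bbbk[\mathbf{x}]$, and $F$ one of $U-V$ on $M\times\Spec\Bbbk[\mathbf{z}]$.

Put $B=\Spec\Bbbk[\mathbf{x},\mathbf{z}]$ and let $f:M\times B\to B$ be the projection. The \emph{convolution} is $F\star E=\R f_*(F\otimes E)$.

\begin{corollary}
The convolution $F\star E$ is a direct summand of
\[
\R f_*(F\otimes E\otimes_{\cO_M}\cO_M/I^m),
\]
with the idempotent of Theorem \ref{thm:main}. The displayed object is isomorphic in $\D(B,U-W)$ to a matrix factorisation. If $C$ is regularly embedded, the exponent $m$ may be replaced by $\dim C+1$.
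\end{corollary}

\begin{proof}
Trivialise $E$ locally and differentiate $d_E^2=V-W$ along a local vector field $\xi$ on $M$. This shows that $\xi(d_E)$ is a null-homotopy for $\xi(V)$. So $I$ acts locally null-homotopically on $F\otimes E$.

The exceptional divisor of the blowup of $I$ on $M\times B$ is $D\times B$, where $D$ is the exceptional divisor over $M$. Since $B$ is affine, $\cd(D\times B)\le m-1$ and $\cd(C\times B)\le\dim C$. Now apply Proposition \ref{prop:regular} or \ref{prop:lci}, followed by Proposition \ref{prop:criterion} and Lemma \ref{lem:finite}.
\end{proof}

When the critical points are isolated, $C$ is regularly embedded and the exponent is $1$, in agreement with \cite[\S12]{DM}.

\appendix

\section{Koszul homology of powers}

We prove (U2). Related uniform bounds, for syzygies over local rings, are in \cite{AHS}.

We use Gabber's weak local uniformisation \cite[Exp.\ VII, Th\'eor\`eme 1.1 and Exp.\ II, Th\'eor\`eme 3.2.1]{ILO} in the following form. If $Y$ is integral, noetherian and quasi-excellent, there is a proper surjective morphism $Y'\to Y$ from an integral scheme which, Zariski locally on $Y'$, factors through a regular noetherian scheme.

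\begin{proposition}\label{prop:uniform}
Let $R$ be a noetherian quasi-excellent ring and let $n\ge1$. There is an $m$ such that $H_p(\bs^m;R)\to H_p(\bs;R)$ is zero for all $p>0$ and all $\bs=s_1,\ldots,s_n$ in $R$.
\end{proposition}

\begin{proof}
We first show that $a=n+1$ works for any regular local ring, using the Skoda complex as in \cite[\S2]{MMRS}. The case $\bs=0$ is trivial. Otherwise let $q:\widetilde Y\to\Spec R$ be the blowup of $(\bs)$, with exceptional divisor $D$. The sheaves
\[
\Sigma_p=q^*K(\bs)_p\otimes\cO(-(n-p)D)
\]
form a subcomplex of $q^*K(\bs)$. It is exact, being locally the Koszul complex of a sequence generating the unit ideal. A cycle of $K(\bs^a)$ of degree $p>0$ maps to a cycle of $K(\bs)$ with coefficients in $(\bs)^n$, and so to a global cycle of $\Sigma$. Its class in $H^{-p}(\widetilde Y,q^*K(\bs))$ is therefore zero. By Lemma \ref{lem:trace}, its class in $H_p(\bs;R)$ is zero.

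In general we use noetherian induction, so assume the result for all proper quotients of $R$. The statement makes sense for modules. If it holds for a submodule with exponent $m'$ and for the quotient with exponent $m''$, the long exact sequences show that it holds for the module with exponent $m'm''$. If $R$ is not a domain, it has a finite filtration by modules $R/\mathfrak{p}$ with $\mathfrak{p}\ne0$, and we are done.

Let $R$ be a domain. Apply Gabber's theorem $n$ times to obtain
\[
Y_n\lto\cdots\lto Y_1\lto Y_0=\Spec R.
\]
Let $C_j$ be the Koszul complex of $\bs^{a^{n-j}}$ on $Y_j$. Pullback and the transition map give a morphism from the inverse image of $C_j$ to $C_{j+1}$. It vanishes on cohomology sheaves in negative degrees. Indeed, the maps of local rings factor through regular local rings, where the first paragraph applies.

For $p>0$ the hypercohomology spectral sequence filters $H^{-p}(Y_j,C_j)$ by subquotients of the groups $H^r(Y_j,\mathcal{H}^{-p-r}C_j)$ with $0\le r<n$. Each of our $n$ maps vanishes on these groups, so it raises the filtration. Consequently
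\begin{equation}\label{eq:alter}
H_p(\bs^{a^n};R)\lto H^{-p}\big(K(\bs)\otimes\R\Gamma(Y_n,\cO)\big)
\end{equation}
is zero for every $\bs$.

The complex $\R\Gamma(Y_n,\cO)$ is bounded and coherent, and the map to it from $R$ splits over the fraction field. Clearing denominators gives a map $\R\Gamma(Y_n,\cO)\to R$ whose composite with the map from $R$ is multiplication by some $b\ne0$. This $b$ does not depend on $\bs$. By the vanishing of \eqref{eq:alter}, $b$ kills the image of $H_p(\bs^{a^n};R)$ in $H_p(\bs;R)$.

Let $m'$ be an exponent for $R/bR$. Applying the last statement to $\bs^{m'}$, we see that the image of $H_p(\bs^{m'a^n};R)$ in $H_p(\bs^{m'};R)$ is killed by $b$. It therefore comes from $H_{p+1}(\bs^{m'};R/bR)$ under the connecting map of
\[
0\lto R\xrightarrow{\ b\ }R\lto R/bR\lto0.
\]
By the choice of $m'$ and naturality of the connecting map, it vanishes in $H_p(\bs;R)$. So $m=m'a^n$ works.
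\end{proof}

\begin{thebibliography}{MMRS}

\bibitem[AHS]{AHS} I. Aberbach, A. Hosry and J. Striuli, \emph{Uniform Artin--Rees bounds for syzygies}, Adv. Math. 285 (2015).

\bibitem[An]{An} Y. Andr\'e, \emph{La conjecture du facteur direct}, Publ. Math. IH\'ES 127 (2018).

\bibitem[BE]{BE} D. Buchsbaum and D. Eisenbud, \emph{Generic free resolutions and a family of generically perfect ideals}, Adv. Math. 18 (1975).

\bibitem[Bh]{Bh} B. Bhatt, \emph{Derived splinters in positive characteristic}, Compos. Math. 148 (2012).

\bibitem[BN]{BN} M. B\"okstedt and A. Neeman, \emph{Homotopy limits in triangulated categories}, Compositio Math. 86 (1993).

\bibitem[DM]{DM} T. Dyckerhoff and D. Murfet, \emph{Pushing forward matrix factorisations}, arXiv:1102.2957; Duke Math. J. 162 (2013). Section numbers refer to the arXiv version.

\bibitem[EP]{EP} A. Efimov and L. Positselski, \emph{Coherent analogues of matrix factorizations and relative singularity categories}, Algebra Number Theory 9 (2015).

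\bibitem[GS]{GS} K. Ganapathy and S. Sane, \emph{Derived equivalences via Tate resolutions}, arXiv:2601.12531.

\bibitem[HS]{HS} C. Huneke and I. Swanson, \emph{Integral closure of ideals, rings, and modules}, Cambridge University Press, 2006.

\bibitem[ILO]{ILO} L. Illusie, Y. Laszlo and F. Orgogozo (eds.), \emph{Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents}, Ast\'erisque 363--364 (2014).

\bibitem[LV]{LV} P. Lank and S. Venkatesh, \emph{Triangulated characterizations of singularities}, Nagoya Math. J. (2025).

\bibitem[MMRS]{MMRS} L. Ma, P. McDonald, Rebecca R.G. and K. Schwede, \emph{The Brian\c{c}on--Skoda theorem for pseudo-rational and Du Bois singularities and uniformity in excellent rings}, arXiv:2510.11540.

\bibitem[Mu1]{Mu1} D. Murfet, \emph{The cut operation on matrix factorisations}, J. Pure Appl. Algebra 222 (2018).

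\bibitem[Mu2]{Mu2} D. Murfet, \emph{Constructing $A_\infty$-categories of matrix factorisations}, arXiv:1903.07211.

\bibitem[Ol]{Ol} N. Olander, \emph{The Rouquier dimension of quasi-affine schemes}, preprint, 2021.

\bibitem[PV]{PV} A. Polishchuk and A. Vaintrob, \emph{Matrix factorizations and singularity categories for stacks}, Ann. Inst. Fourier 61 (2011).

\bibitem[Ro]{Ro} R. Rouquier, \emph{Dimensions of triangulated categories}, J. K-Theory 1 (2008).

\end{thebibliography}

\end{document}
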